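# Higher Hopf formulae for arbitrary families of normal subobjects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher Hopf formulae of Everaert, Gran and Van der Linden apply to $n$ normal subobjects whose cube of quotients is an $n$-fold extension with projective non-terminal vertices. We remove both conditions. For any Birkhoff subcategory of a semi-abelian category with enough projectives, the Hopf quotient of an arbitrary family is the homology of its homotopy quotient, up to explicit error terms, none of which can be left out. This gives Hopf formulae for all homotopy types in all degrees. We also determine what remains of Brown and Ellis's theorem when its exactness condition is dropped. It holds for every Birkhoff subcategory of abelian objects, once the quotient object is replaced by a suitable homotopy type. For $n\geq4$, no such replacement serves all varieties of groups at once.

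## Introduction

Brown and Ellis [BE] extended Hopf's description of $H_2$ to all degrees. Given normal subgroups $K_1,\dots,K_n$ of a group $X$ and subsets $S,T$ of $\langle n\rangle=\{1,\dots,n\}$, write
$$K_T=\bigcap_{i\in T}K_i,\qquad K^S=\bigvee_{i\in S}K_i,\qquad A=X/K^{\langle n\rangle},$$
with $K_\varnothing=X$ and $K^\varnothing=0$. Their formula expresses $H_{n+1}(A)$ as a quotient of $[X,X]\cap K_{\langle n\rangle}$. It was stated under the hypotheses
$$H_{|U|+2}(X/K^U)=0\ \ (U\subsetneq\langle n\rangle),\qquad H_{|U|+1}(X/K^U)=0\ \ (\varnothing\neq U\subsetneq\langle n\rangle).\tag{BE}$$
These do not suffice when $n\geq3$, as Donadze, Inassaridze and Porter showed [DIP]; see also [EM, §5]. The corrected theorem assumes that the family is *exact*, which means that the cube $S\mapsto X/K^S$ is an $n$-fold extension.

Everaert, Gran and Van der Linden [EGV, Theorem 8.1] carried the formula over to the reflector $I\colon X\mapsto X/JX$ of a semi-abelian category onto a Birkhoff subcategory:
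$$H_{n+1}(A,I)\cong\frac{JX\cap K_{\langle n\rangle}}{L_{\langle n\rangle}}.\tag{H}$$
Here $L_{\langle n\rangle}$ is a relative commutator, the family is exact, and $X/K^U$ is projective for all $U\subsetneq\langle n\rangle$. Later work dispensed with the comonad used there [E], allowed other reflectors [EG], made the denominator explicit [RV] and compared the formula with Čech derived functors [AV]. All of it keeps these two conditions on the family.

The right hand side of (H) makes sense for every family $\mathbf K$, and our aim is to find out what it computes. We attach to $\mathbf K$ a simplicial object $X/\!/\mathbf K$, its *homotopy quotient*, and write $X/\!/S$ for that of the subfamily indexed by $S$. For an exact family, $X/\!/S$ is equivalent to $X/K^S$.

The main result, Theorem 5.1, has no hypothesis on $\mathbf K$. For each partition $\langle n\rangle=T\sqcup S$ with $T\neq\varnothing$, it gives a natural morphism
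$$H_{|T|+1}(X/\!/\mathbf K,I)\longrightarrow\frac{K_T\cap(JX\vee K^S)}{L_T\vee\bigvee_{i\in S}(K_T\cap K_i)}$$
and bounds its kernel and cokernel by the homology of proper subfamilies. Formula (H) is a special case with $S=\varnothing$. The homology of any simplicial object, in any degree $\geq2$, is a quotient of this form (Theorem 5.5).

For instance, the counterexample in [DIP] consists of the normal closures of $x$, $y$ and $xy^{-1}$ in the free group on $x,y$. Here $A$ is trivial, but the right hand side of (H) is $\mathbb Z$. The homotopy quotient has classifying space $\mathbb{CP}^\infty$, and this $\mathbb Z$ is $H_4(\mathbb{CP}^\infty)$.

One would also like a formula that assumes only (BE), which concerns the ordinary quotients. We construct a simplicial object $W$ with $\pi_0W=A$ whose homology is then the Hopf quotient, for every Birkhoff subcategory consisting of abelian objects (Theorem 6.1). For $n\leq3$ this holds for all Birkhoff subcategories. For $n\geq4$ we show that in general no $W$ has this stronger property (Theorem 6.2). The last section treats groups and shows that each hypothesis in (BE) is needed.

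Several ingredients come from earlier work. For groups, the homotopy quotient is the diagonal of Loday's multiple nerve [Lo], which is used for presentations in [DIP, AV]. Proposition 4.2 is an algebraic counterpart, for any Birkhoff subcategory, of the Hurewicz theorem of Brown and Loday [BL], and Lemma 4.1 refines the diagram chase of [BE]. For integral homology of groups, the case $S=\varnothing$ of our main theorem could also be deduced from [BL]. The closest work on non-exact families is that of Ellis and Mikhailov [EM], who compute homotopy groups of a colimit of classifying spaces when all proper subfamilies are exact. Hopf formulae for homotopy types of spaces, based on resolutions in the category of crossed $n$-cubes, were obtained in [CIKL], following [CELP].

## 1. Simplicial objects and their homology

Throughout, $\mathcal A$ is a semi-abelian category with enough regular projectives. This includes the setting of [EGV]. We fix a Birkhoff subcategory $\mathcal B$, that is, a full reflective subcategory closed under subobjects and regular quotients. Its reflector is $I$, and $JX$ is the kernel of $X\to IX$. The functor $J$ preserves regular epimorphisms. We use the diagram lemmas of [BB], and describe finite limits by means of generalised elements.

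The abelian objects of $\mathcal A$ form an abelian category, closed in $\mathcal A$ under subobjects and quotients. An abelian object is *built from* a collection of abelian objects if it lies in the Serre class they generate. In particular, it is zero if they all are.

For $Y$ in the category $s\mathcal A$ of simplicial objects, $\pi_qY$ denotes the $q$-th homology of its Moore complex. Objects of $\mathcal A$ are viewed as constant simplicial objects. We call $Y$ an *$m$-type* if $\pi_qY=0$ for $q>m$, and *aspherical* if it is a $0$-type. We need two known results.

* [EV] The object $\pi_0Y$ is the coequaliser of $d_0,d_1\colon Y_1\to Y_0$, and $\pi_qY$ is abelian for $q\geq1$. A short exact sequence $0\to Y'\to Y\to Y''\to0$ induces a natural long exact sequence
$$\cdots\to\pi_1Y''\to\pi_0Y'\to\pi_0Y\to\pi_0Y''\to0.$$
* [Q, II.4], [V] The category $s\mathcal A$ has a simplicial model structure in which fibrations and weak equivalences are detected by the functors $\mathrm{Hom}(P,-)$ with $P$ projective. The weak equivalences are the $\pi_*$-isomorphisms, and all objects are fibrant. Trivial fibrations are degreewise regular epimorphisms. Cofibrant replacements are obtained by attaching projective cells in successive degrees, and cofibrant objects are degreewise projective.

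A weak equivalence between cofibrant objects is thus a simplicial homotopy equivalence, so it is preserved by any functor applied degreewise.

**Definition 1.1.** For $Y$ in $s\mathcal A$ with cofibrant replacement $P$, put $H_{q+1}(Y,I)=\pi_q(IP)$.

For constant $Y$ this is the homology of [EGV], by [Q, II.5]. A projective object has no homology in degrees $\geq2$. When $\mathcal B=\mathcal A$ we have $H_{q+1}(Y,I)=\pi_qY$. For groups and abelianisation, $H_q(Y,I)$ is the integral homology of the classifying space $BY$ [K].

## 2. Higher extensions and families of normal subobjects

In this section we recall higher extensions and define the denominator of the Hopf formula for all families. We write $T+i$ for $T\cup\{i\}$ and $T-i$ for $T\setminus\{i\}$.

An *$n$-cube* $f$ is a functor on the poset of subsets of $\langle n\rangle$. For disjoint $T$ and $S$, put
$$f(T|S)=\bigcap_{t\in T}\ker\bigl(f(S)\to f(S+t)\bigr),\qquad f(\varnothing|S)=f(S).$$
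The cube is an *$n$-extension* if and only if all the sequences
$$0\to f(T+i|S)\to f(T|S)\to f(T|S+i)\to0\qquad(i\notin T\cup S)\tag{1}$$
are exact. Equivalently, $f(S)\to M_Sf=\lim_{V\supsetneq S}f(V)$ is a regular epimorphism for all $S\subsetneq\langle n\rangle$. The second description is [EGoV, Proposition 1.16], and the first follows by induction from [EGV, Proposition 3.9]. Faces of extensions are extensions. We also use the following facts from [EGV, §§3, 5].

* **(E1)** A regular epimorphism of $n$-cubes whose domain and kernel are $n$-extensions is an $(n+1)$-extension.
* **(E2)** A split epimorphism between $n$-extensions is an $(n+1)$-extension.
* **(E3)** An $(n+1)$-extension, viewed as a morphism of $n$-cubes, has a section if the vertices of its codomain are projective.

Extensions in $s\mathcal A$ are just degreewise extensions. For any extension $f$, induction on $|S|$ in (1) gives
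$$f(T|S)\cong f(T|\varnothing)\Big/\bigvee_{i\in S}f(T+i|\varnothing).\tag{2}$$

A *family* $\mathbf K=(X;K_1,\dots,K_n)$ is an object with $n$ normal subobjects. A morphism of families is a morphism $X\to X'$ sending each $K_i$ into $K_i'$. The family is *exact* if $S\mapsto X/K^S$ is an $n$-extension. By (2), every $n$-extension arises in this way. Families with $n\leq2$ are exact by Noether's isomorphism theorem. An *$n$-presentation* is an exact family with $X/K^U$ projective for all $U\subsetneq\langle n\rangle$.

Given non-empty finite sets $(A_i)_{i\in T}$, an *array of shape $(A_i)$* is a tuple $(x_a)$ of elements of $X$, indexed by $\prod_{i\in T}A_i$, such that $x_a\equiv x_b \bmod K_i$ whenever $a$ and $b$ differ only in coordinate $i$. The arrays of a given shape form a subobject of a power of $X$, which is contravariant in each $A_i$.

**Definition 2.1.** Let $\square_T$ be the object of arrays with $A_i=\{0,1\}$ for all $i\in T$. Let $c\colon K_T\to\square_T$ send $x$ to the array with entry $x$ at $(1,\dots,1)$ and $0$ elsewhere. Put
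$$L_T=L_T(\mathbf K)=c^{-1}(J\square_T).$$

This is functorial in $\mathbf K$, and $L_\varnothing=JX$. We have $JK_T\leq L_T\leq JX\cap K_T$. Moreover $L_T$ is normal in $X$, since it is the image of the normal subobject $c(K_T)\cap J\square_T$ under evaluation at $(1,\dots,1)$, which is a split epimorphism.

For $t\in T$, let $p_1,p_2\colon R\to X$ be the kernel pair of $X\to X/K_t$. Let $\tilde{\mathbf K}$ be the family on $R$ with $\tilde K_i=R\cap(K_i\times K_i)$. Then $\square_T(\mathbf K)=\square_{T-t}(\tilde{\mathbf K})$, so that $p_2$ induces
$$\ker\bigl(p_1\colon L_{T-t}(\tilde{\mathbf K})\to L_{T-t}(\mathbf K)\bigr)\cong L_T(\mathbf K).\tag{3}$$
This is the recursion by which the denominator $L_n[f]$ is defined in [EGV, §4]. Hence $L_{\langle n\rangle}=L_n[f]$ when $\mathbf K$ is the family of an $n$-extension $f$.

**Lemma 2.2.**

1. If a morphism of families $g\colon\mathbf K\to\mathbf K'$ maps $K_V$ onto $K'_V$ for all $V\subseteq T$, then it maps $L_T(\mathbf K)$ onto $L_T(\mathbf K')$.
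2. Let $t\in T$. Suppose $(X;K_i)_{i\in T-t}$ has an endomorphism $e$ with $e\equiv1_X\bmod K_t$ and $e(K_t)=0$. Then $L_T=L_{T-t}\cap K_t$. In particular, $L_T=L_{T-t}$ if $K_t=X$.

*Proof.* (1) We use induction on $|T|$. The case $T=\varnothing$ holds because $J$ preserves regular epimorphisms. For $V\subseteq T-t$ there is a natural split exact sequence $0\to K_{V+t}\to\tilde K_V\to K_V\to0$, so $g$ maps $\tilde K_V$ onto $\tilde K'_V$. By induction, $g$ induces regular epimorphisms on the domain and codomain of the morphism $p_1$ in (3). The diagonal splits $p_1$ naturally, so the resulting square is a $2$-extension by (E2). The induced morphism of kernels is therefore a regular epimorphism.

(2) The projection $p_2$ gives $L_T\leq L_{T-t}\cap K_t$. Conversely, $(e,1)\colon X\to R$ is a morphism of families indexed by $T-t$. It sends $x\in L_{T-t}\cap K_t$ to $(0,x)\in L_{T-t}(\tilde{\mathbf K})$, so $x\in L_T$ by (3). When $K_t=X$, take $e=0$. ∎

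**Lemma 2.3.** Let $p$ be an $n$-extension all of whose vertices are projective, and let $\mathbf K$ be its family. Then $Ip$ is an $n$-extension, and for each $T$ the following sequence is exact:
$$0\to L_T\to K_T\to(Ip)(T|\varnothing)\to0.$$

*Proof.* By (E3), every face of $p$ is a split epimorphism in each of its directions. By (E2) and induction, $Jp$ is an $n$-extension. Hence $p\to Ip$ is an $(n+1)$-extension by (E1). So $Ip$ is an $n$-extension, and $K_T\to(Ip)(T|\varnothing)$ is a regular epimorphism with kernel $JX\cap K_T$.

For $t\in T$, a section of the face $(p(V))_{V\subseteq T}$ in direction $t$ gives an endomorphism as in Lemma 2.2(2). Induction on $|T|$ now shows that $L_T=JX\cap K_T$. ∎

## 3. Homotopy quotients

We now show that every family gives rise to an $n$-extension, provided that we pass to simplicial objects.

**Lemma 3.1.** Let $F$ and $F'$ be $n$-extensions in $s\mathcal A$.

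1. If a morphism $F\to F'$ is a weak equivalence on all vertices, or on all $F(T|\varnothing)$, then it is a weak equivalence on all $F(T|S)$.
2. If the vertices of $F$ are aspherical, so are all $F(T|S)$. In that case $\pi_0F$ is an $n$-extension, and $(\pi_0F)(T|S)=\pi_0(F(T|S))$.

*Proof.* Use the long exact sequences associated with (1). Part 1 follows from the Five Lemma, by induction on $|T|$ in the first case and on $|S|$ in the second. In part 2, asphericity follows by induction on $|T|$, and then $\pi_0$ preserves the exactness of (1). ∎

**Definition 3.2.** Let $\mathbf K$ be a family in $s\mathcal A$, for instance a constant one. The *homotopy quotient* $X/\!/S$ is the simplicial object whose $q$-simplices are the arrays in $X_q$ of shape $A_i=[q]=\{0,\dots,q\}$, $i\in S$. A simplicial operator acts both on the entries and on the shape. We write $X/\!/\mathbf K$ for $X/\!/\langle n\rangle$.

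Likewise, let $Q(S)_q$ be the object of arrays in $X_q$ of shape
$$A_i=[q]\quad(i\in S),\qquad A_i=[q]\sqcup\{*\}\quad(i\in\langle n\rangle\setminus S).$$
Restriction of arrays makes $Q=Q_{\mathbf K}$ an $n$-cube in $s\mathcal A$.

Below, $K_T/\!/S$ is formed with respect to the subobjects $K_{T+i}$ of $K_T$.

**Proposition 3.3.**

1. The cube $Q$ is an $n$-extension. Evaluation at $*$ in the coordinates outside $S$ is a weak equivalence $Q(T|S)\to K_T/\!/S$. In particular, $Q(S)\simeq X/\!/S$ and $Q(T|\varnothing)\simeq K_T$.
2. If $\mathbf K$ is the family of an $n$-extension $F$ in $s\mathcal A$, there is a vertexwise weak equivalence $Q\to F$.

*Proof.* (1) In degree $q$, the retraction $[q]\sqcup\{*\}\to[q]$ with $*\mapsto0$ splits the restriction in any one direction, naturally in the others. So $Q$ is an $n$-extension, by (E2) and induction.

An array of $Q(S)$ lies in $Q(T|S)$ exactly when it vanishes at every index $a$ having $a_t\neq*$ for some $t\in T$. Its other entries then form an arbitrary $K_T$-valued array in the directions outside $T$. We may therefore assume that $T=\varnothing$.

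Evaluation at $*$ has a section, given by the arrays which are constant in the directions outside $S$. For $\alpha\colon[q]\to[1]$, let $r_\alpha$ be the self-map of $[q]\sqcup\{*\}$ that fixes $\alpha^{-1}(0)$ pointwise and sends everything else to $*$. Reindexing by $r_\alpha$ in the directions outside $S$ is a simplicial homotopy between the identity and the composite of evaluation with its section.

(2) Send an array of $Q(S)$ to the image in $F(S)$ of any entry $x_a$ with $a_i=*$ for all $i\notin S$. The congruences show that this is independent of $a$ and defines a morphism of cubes. On $Q(T|\varnothing)$ it is the weak equivalence of part 1, so Lemma 3.1(1) applies. ∎

**Proposition 3.4.** Let $\mathbf K$ be a family in $\mathcal A$.

1. The cube $\pi_0Q$ is $S\mapsto X/K^S$.
2. The family is exact if and only if $X/\!/S$ is aspherical for all $S$.
3. If $n\geq2$, then $X/\!/\mathbf K$ is an $(n-2)$-type.
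4. If $K_i=X$ for some $i\in S$, then $X/\!/S\simeq0$.

*Proof.* Part 1 follows from (2), because $\pi_0$ preserves cokernels. Part 2 follows from Proposition 3.3(2) and Lemma 3.1(2). For $i\in S$, the sequence (1) gives a long exact sequence
$$\cdots\to\pi_q\bigl(K_i/\!/(S-i)\bigr)\to\pi_q\bigl(X/\!/(S-i)\bigr)\to\pi_q(X/\!/S)\to\pi_{q-1}\bigl(K_i/\!/(S-i)\bigr)\to\cdots.$$
This proves part 4. It also proves part 3 by induction, the case $n=2$ being covered by part 2. ∎

## 4. Homology of extensions of simplicial objects

The main theorem rests on two calculations. The first relates the last vertex of an extension to its iterated kernel.

**Lemma 4.1.** Let $F$ be an $m$-extension in $s\mathcal A$ with $m\geq1$, and put
$$E(T)=\ker\bigl(\pi_0F(T|\varnothing)\to\pi_0F(\varnothing)\bigr).$$
Then $E(T)$ is abelian, and there is a natural morphism $\partial\colon\pi_mF(\langle m\rangle)\to E(\langle m\rangle)$. Its kernel is built from the objects $\pi_{|U|+1}F(U)$ with $U\subsetneq\langle m\rangle$. Its cokernel is built from the objects $\pi_{|U|}F(U)$ with $\varnothing\neq U\subsetneq\langle m\rangle$.

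*Proof.* Since $F(T|\varnothing)$ is normal in $F(\varnothing)$, the object $E(T)$ is a quotient of $\pi_1\bigl(F(\varnothing)/F(T|\varnothing)\bigr)$. Hence it is abelian. From (1) we obtain exact sequences
$$\pi_{q+1}F(T|S+i)\to\pi_qF(T+i|S)\to\pi_qF(T|S),\qquad \pi_1F(T|\{i\})\to E(T+i)\to E(T).$$
By induction on $|T|$, they imply the following.

* (a) For $q\geq1$, the object $\pi_qF(T|S)$ is built from the $\pi_{q+|V|}F(S\cup V)$ with $V\subseteq T$.
* (b) The object $E(T)$ is built from the $\pi_{|V|}F(V)$ with $\varnothing\neq V\subseteq T$.

Put $T_k=\{k+1,\dots,m\}$, $C_k=F(T_k|\langle k\rangle)$ and $D_k=F(T_k|\langle k-1\rangle)$. For $1\leq k\leq m$, the exact sequence $0\to C_{k-1}\to D_k\to C_k\to0$ yields
$$\pi_kD_k\to\pi_kC_k\xrightarrow{\ \partial_k\ }\pi_{k-1}C_{k-1}\to\pi_{k-1}D_k.$$
The image of $\partial_1$ is the kernel of $E(\langle m\rangle)\to E(T_1)$. We regard $\partial_1$ as a morphism to $E(\langle m\rangle)$ and put $\partial=\partial_1\cdots\partial_m$.

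Consider the sets $U=\langle k-1\rangle\cup V$ with $V\subseteq T_k$. They omit $k$, and $|U|=k-1+|V|$. By (a), the kernel of $\partial_k$ is built from the $\pi_{|U|+1}F(U)$. For $k\geq2$ these $U$ are non-empty, and (a) shows that the cokernel of $\partial_k$ is built from the $\pi_{|U|}F(U)$. The cokernel of $\partial_1$ embeds in $E(T_1)$, to which (b) applies. Finally, in an abelian category the kernel of a composite is built from the kernels of its factors, and likewise for cokernels. ∎

Now let $\mathbf K$ be a family in $\mathcal A$, with cube $Q$. By descending induction on $S$, choose trivial fibrations
$$P(S)\to Q(S)\times_{M_SQ}M_SP$$
with $P(S)$ cofibrant. This is a cofibrant replacement in the model structure on cubes whose cofibrations and weak equivalences are defined vertexwise [DS, §10]. In particular each $P(S)\to Q(S)$ is a trivial fibration, so that
$$\pi_q(IP(S))=H_{q+1}(X/\!/S,I).\tag{4}$$

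**Proposition 4.2.** The cube $IP$ is an $n$-extension. For disjoint $T$ and $S$,
$$\pi_0\bigl((IP)(T|S)\bigr)\cong\frac{K_T}{L_T\vee\bigvee_{i\in S}K_{T+i}}.$$
The morphisms between these objects are induced by the inclusions among the $K_T$.

*Proof.* By the description of extensions in terms of the objects $M_S$, the morphism $P\to Q$ is an $(n+1)$-extension. So $P$ is an $n$-extension, and it is degreewise projective. By Lemma 2.3, $IP$ is an $n$-extension and each $P(T|\varnothing)\to(IP)(T|\varnothing)$ is a regular epimorphism. In degree $0$, its kernel is $L_T(\mathbf K')$, where $\mathbf K'$ is the family of the cube $P_0$.

By Lemma 3.1(1) and Proposition 3.3(1), the composites
$$P(V|\varnothing)\to Q(V|\varnothing)\to K_V$$
are weak equivalences. Thus $\pi_0P(V|\varnothing)=K_V$, and $\mathbf K'\to\mathbf K$ maps each $K'_V$ onto $K_V$. By Lemma 2.2(1), it maps $L_T(\mathbf K')$ onto $L_T$. Since $\pi_0$ preserves cokernels,
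$$\pi_0\bigl((IP)(T|\varnothing)\bigr)=K_T/L_T,$$
compatibly with the inclusions. The general case follows by applying $\pi_0$ to formula (2) for $IP$. ∎

## 5. The higher Hopf formulae

For a family $\mathbf K$ in $\mathcal A$ and disjoint sets $T\neq\varnothing$ and $S$, put
$$\mathrm{Hopf}_{T,S}(\mathbf K,I)=\frac{K_T\cap(JX\vee K^S)}{L_T\vee\bigvee_{i\in S}K_{T+i}}.$$
For $T=\langle n\rangle$ and $S=\varnothing$ this is the right hand side of (H), which we denote by $\mathrm{Hopf}(\mathbf K,I)$.

**Theorem 5.1.** Let $K_1,\dots,K_n$ be any normal subobjects of any object $X$, and let $\langle n\rangle=T\sqcup S$ with $T\neq\varnothing$. There is a morphism of abelian objects
$$h\colon H_{|T|+1}(X/\!/\mathbf K,I)\to\mathrm{Hopf}_{T,S}(\mathbf K,I),$$
natural in $\mathbf K$, such that

1. the kernel of $h$ is built from the objects $H_{|U|+2}(X/\!/(S\cup U),I)$ with $U\subsetneq T$;
2. the cokernel of $h$ is built from the objects $H_{|U|+1}(X/\!/(S\cup U),I)$ with $\varnothing\neq U\subsetneq T$.

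In particular, $h$ is an isomorphism when these objects vanish.

*Proof.* Apply Lemma 4.1 to the face $F(U)=IP(S\cup U)$, $U\subseteq T$, of the extension $IP$. By Proposition 4.2, the codomain of $\partial$ is the kernel of
$$\frac{K_T}{L_T\vee\bigvee_{i\in S}K_{T+i}}\longrightarrow\frac{X}{JX\vee K^S},$$
which is $\mathrm{Hopf}_{T,S}(\mathbf K,I)$. Formula (4) identifies the domain and the error terms.

A morphism of families induces a morphism $Q\to Q'$, which lifts to the cofibrant replacements. Any lift commutes with $\partial$ and induces the canonical morphisms on its domain and codomain. So $h=\partial$ is natural and independent of $P$. ∎

For exact families, Proposition 3.4 allows us to replace homotopy quotients by ordinary ones.

**Corollary 5.2.** Formula (H) holds for every exact family that satisfies (BE) for the homology $H_*(-,I)$. ∎

This contains both [EGV, Theorem 8.1] and the corrected theorem of Brown and Ellis.

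Next take $\mathcal B=\mathcal A$. Then $\mathrm{Hopf}_{T,S}$ becomes
$$D_{T,S}=\frac{K_T\cap\bigvee_{i\in S}K_i}{\bigvee_{i\in S}(K_T\cap K_i)},$$
which measures a failure of the distributive law. Exactness is known to be a distributivity condition [SV]. The theorem makes this quantitative.

**Corollary 5.3.** The objects $\pi_q(X/\!/U)$, for $q\geq1$ and $U\subseteq\langle n\rangle$, generate the same Serre class as the objects $D_{T,S}$, for disjoint $T\neq\varnothing$ and $S$. If all proper subfamilies are exact, then
$$\pi_{|T|}(X/\!/\mathbf K)\cong D_{T,S}$$
for every partition $\langle n\rangle=T\sqcup S$ with $T\neq\varnothing$.

*Proof.* All error terms in Theorem 5.1 are now of the form $\pi_q(X/\!/U)$ with $q\geq1$ and $U\subsetneq\langle n\rangle$. This gives the second statement. The first follows by induction on $n$, since $\pi_q(X/\!/\mathbf K)=0$ for $q>n$ by Proposition 3.4. ∎

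We now determine which homotopy types the formulae apply to.

**Definition 5.4.** A *weak $n$-presentation* of a simplicial object $Y$ is a family $\mathbf K$ in $\mathcal A$ with $X/\!/\mathbf K\simeq Y$ such that, for each $U\subsetneq\langle n\rangle$, the subfamily indexed by $U$ is exact and $X/K^U$ is projective.

Let $n\geq2$, and let $P$ be a cellular cofibrant replacement of $Y$. The Postnikov section $Y_{\leq n-2}=\mathrm{cosk}_{n-1}P$ is an $(n-2)$-type with the same $\pi_q$ as $Y$ for $q\leq n-2$.

**Theorem 5.5.** Let $Y$ be any simplicial object and $n\geq2$.

1. The family $X=P_{n-1}$, $K_i=\ker d_{i-1}$ is a weak $n$-presentation of $Y_{\leq n-2}$. Thus the homotopy quotients by $n$ normal subobjects are, up to weak equivalence, exactly the $(n-2)$-types.
2. For every weak $n$-presentation $\mathbf K$ of $Y_{\leq n-2}$ and every partition $\langle n\rangle=T\sqcup S$ with $1\leq|T|\leq n-2$,
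$$H_{|T|+1}(Y,I)\cong\mathrm{Hopf}_{T,S}(\mathbf K,I).$$
3. If $Y$ is an $(n-2)$-type, the same holds for $1\leq|T|\leq n$. In particular,
$$H_{n+1}(Y,I)\cong\frac{JX\cap K_1\cap\dots\cap K_n}{L_{\langle n\rangle}}.$$

*Proof.* (1) We use iterated décalage, as Porter does for groups [P]. View $C=\mathrm{cosk}_{n-1}P$ as a contravariant functor on non-empty finite linear orders. Define an $n$-cube $F$ in $s\mathcal A$ by
$$F(S)_q=C\bigl((\langle n\rangle\setminus S)\star[q]\bigr),$$
where $\star$ is the ordinal sum. Its last vertex is $C$.

In degree $q$, this cube is a morphism in direction $n$ between the analogous $(n-1)$-cubes for $[q+1]$ and for $[q]$. The degeneracy which identifies $n$ with $0\in[q]$ splits this morphism. By (E2) and induction, $F$ is an $n$-extension.

For $S\subsetneq\langle n\rangle$, the augmentation $F(S)\to C(\langle n\rangle\setminus S)=P_{n-1-|S|}$ has an extra degeneracy, so it is a weak equivalence. For $T\subsetneq\langle n\rangle$, apply Lemma 3.1(2) to the face $(F(S))_{S\subseteq T}$. It shows that the subfamily indexed by $T$ is exact, that $X/K^T=P_{n-1-|T|}$, and that $F(T|\varnothing)\to K_T$ is a weak equivalence.

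The last assertion also holds for $T=\langle n\rangle$. Indeed, a simplex of $C$ amounts to a compatible family of faces with at most $n$ vertices. Each such face of $\langle n\rangle\star[q]$, other than $\langle n\rangle$ itself, omits a vertex of $\langle n\rangle$. So an element of $F(\langle n\rangle|\varnothing)_q$ vanishes on all those faces, and its value on $\langle n\rangle$ is an arbitrary element of $K_{\langle n\rangle}$.

Let $\mathbf K'$ be the family of $F$ in $s\mathcal A$. By Proposition 3.3 and Lemma 3.1(1), both morphisms in
$$F\longleftarrow Q_{\mathbf K'}\longrightarrow Q_{\mathbf K}$$
are vertexwise weak equivalences. Hence $C\simeq X/\!/\mathbf K$. Conversely, every homotopy quotient is an $(n-2)$-type by Proposition 3.4(3).

(2), (3) For a weak presentation, all error terms in Theorem 5.1 vanish. So $\mathrm{Hopf}_{T,S}(\mathbf K,I)\cong H_{|T|+1}(C,I)$, which proves (3). A cofibrant replacement of $C$ can be built from the $(n-1)$-skeleton of $P$ by attaching cells in degrees $\geq n$. It agrees with $P$ in degrees $\leq n-1$. Therefore $H_{q+1}(C,I)\cong H_{q+1}(Y,I)$ for $q\leq n-2$, which proves (2). ∎

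## 6. The formula under the hypotheses of Brown and Ellis

The error terms of Theorem 5.1 involve homotopy quotients. We now ask for a formula that assumes only (BE). If $n\leq3$, all proper subfamilies are exact, so (BE) already gives $\mathrm{Hopf}(\mathbf K,I)\cong H_{n+1}(X/\!/\mathbf K,I)$ for every $\mathcal B$. For general $n$ we have the following result.

**Theorem 6.1.** For every family $\mathbf K$ in $\mathcal A$ there is a simplicial object $W$, independent of $\mathcal B$, with these properties.

1. We have $\pi_0W=A=X/K^{\langle n\rangle}$. If all proper subfamilies are exact, then $W\simeq X/\!/\mathbf K$. In particular, $W\simeq A$ if $\mathbf K$ is exact.
2. If $\mathcal B$ consists of abelian objects, there is a morphism
$$H_{n+1}(W,I)\to\mathrm{Hopf}(\mathbf K,I)$$
whose kernel is built from the $H_{|U|+2}(X/K^U,I)$ with $U\subsetneq\langle n\rangle$, and whose cokernel is built from the $H_{|U|+1}(X/K^U,I)$ with $\varnothing\neq U\subsetneq\langle n\rangle$. Under (BE) it is an isomorphism.

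*Proof.* We use the model structures on diagrams whose fibrations and weak equivalences are defined vertexwise [DS, §10]. Let $Q'\to Q$ be a cofibrant replacement of the cube $Q$. On the proper subsets of $\langle n\rangle$, factor $Q'\to\pi_0Q$ as a cofibration $Q'\to G$ followed by a weak equivalence. Thus $G(U)\simeq X/K^U$.

Write $Z$ for the colimit over the proper subsets, and let $W$ be the pushout of
$$ZG\longleftarrow ZQ'\longrightarrow Q'(\langle n\rangle).$$
Setting $G(\langle n\rangle)=W$ makes $G$ a cofibrant cube, with a morphism $Q'\to G$.

The cofibration $ZQ'\to ZG$ induces an isomorphism on $\pi_0$. It is a weak equivalence when all proper subfamilies are exact. Together with Proposition 3.4, this proves part 1.

For part 2, note that $\mathcal B$ is an abelian category with enough projectives. The functor $I\colon s\mathcal A\to s\mathcal B$ is left Quillen, because $I$ preserves projectives and so the inclusion preserves fibrations and weak equivalences. Hence $IQ'$ and $IG$ are cofibrant cubes, and by construction their total cofibres agree:
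$$IQ'(\langle n\rangle)/ZIQ'\cong IW/ZIG.$$

View simplicial objects of $\mathcal B$ as chain complexes. The total cofibre of a cofibrant cube is quasi-isomorphic to its iterated mapping cone. This cone is the $n$-fold shift of the iterated homotopy fibre, formed in unbounded complexes. So $IQ'\to IG$ induces a quasi-isomorphism on iterated homotopy fibres. It also does so on initial vertices.

Let $P\to Q$ be as in Section 4. The morphism $Q'\to Q$ lifts to $P$, and the lift induces a vertexwise weak equivalence $IQ'\to IP$. Since $IP$ is an extension, its iterated homotopy fibre is $(IP)(\langle n\rangle|\varnothing)$.

The proof of Lemma 4.1 uses only long exact sequences. It therefore applies to the cube of complexes $IG$, with homotopy fibres in place of kernels. By the above and Proposition 4.2, the object $E(\langle n\rangle)$ of this cube is $\mathrm{Hopf}(\mathbf K,I)$. Its vertices compute the homology of $W$ and of the $X/K^U$, which gives part 2. ∎

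The restriction on $\mathcal B$ cannot be removed by another choice of $W$.

**Theorem 6.2.** For each $n\geq4$ there is a family $\mathbf K$ of $n$ normal subgroups, with all $X/K^S$ free, that has the following property. No simplicial group $W$ with $\pi_0W\cong X/K^{\langle n\rangle}$ satisfies $H_{n+1}(W,I)\cong\mathrm{Hopf}(\mathbf K,I)$ for all varieties of groups.

*Proof.* Let $I$ be the reflector onto elementary abelian $3$-groups, so that $H_q(Y,I)=H_q(BY;\mathbb F_3)$. Let $I'$ be the reflector onto the variety of groups having a normal elementary abelian $3$-subgroup with elementary abelian $2$-quotient.

For a simplicial group $Y$, let $\widetilde{BY}$ be the covering of $BY$ corresponding to the kernel of $\pi_1BY\to H_1(BY;\mathbb F_2)$. We claim that
$$\text{the $3$-primary part of }H_q(Y,I')\text{ is }H_q(\widetilde{BY};\mathbb F_3)\qquad(q\geq2).\tag{5}$$

To see this, take $Y$ cofibrant. Put $V=H_1(Y;\mathbb F_2)$, computed degreewise, and $N=\ker(Y\to V)$. There is an exact sequence of simplicial groups
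$$0\to H_1(N;\mathbb F_3)\to I'Y\to V\to0.$$
Since $N$ is degreewise free, the $3$-primary part of $\pi_{q-1}I'Y$ is $H_q(BN;\mathbb F_3)$. The homotopy fibre of $BN\to\widetilde{BY}$ is the identity component of $V$, whose reduced mod $3$ homology vanishes. This proves (5).

Now let $BY$ be the mapping torus of the interchange of factors on $\mathbb{CP}^\infty\times\mathbb{CP}^\infty$. Then $Y$ is a $1$-type with $\pi_0Y=\mathbb Z$, and $\widetilde{BY}\simeq S^1\times\mathbb{CP}^\infty\times\mathbb{CP}^\infty$. The Wang sequence gives
$$H_4(BY;\mathbb F_3)=\mathbb F_3^2,\qquad H_4(\widetilde{BY};\mathbb F_3)=\mathbb F_3^3.$$

Choose a weak $3$-presentation $(X;K_1,K_2,K_3)$ of $Y$, and put $K_i=X$ for $4\leq i\leq n$. All the groups $X/K^S$ are free, and $X/K^{\langle n\rangle}$ is trivial. By Lemma 2.2(2), the added subgroups do not change the Hopf quotients. So by Theorem 5.5, $\mathrm{Hopf}(\mathbf K,I)=\mathbb F_3^2$, while the $3$-primary part of $\mathrm{Hopf}(\mathbf K,I')$ is $\mathbb F_3^3$.

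If $\pi_0W$ is trivial, however, then $\widetilde{BW}=BW$. By (5), the $3$-primary part of $H_{n+1}(W,I')$ is then isomorphic to $H_{n+1}(W,I)$. ∎

## 7. Examples

### 7.1. Groups vs. abelian groups

For an exact family of groups, [EGV, §9.1] gives
$$L_T=\prod_{V\subseteq T}[K_V,K_{T\setminus V}].$$
This holds for every family. Indeed, the family of the cube $Q_0$ is exact, and its intersections map onto the $K_V$. This morphism preserves the right hand side, and it preserves the left hand side by Lemma 2.2(1).

Take three normal subgroups satisfying (BE). By Proposition 3.4 and Corollary 5.3, the only homotopy groups of $M=B(X/\!/\mathbf K)$ are
$$\pi_1M=\frac{X}{K_1K_2K_3},\qquad\pi_2M=\frac{K_3\cap K_1K_2}{(K_1\cap K_3)(K_2\cap K_3)};$$
compare [EM, §2]. With no further hypothesis, Theorem 5.1 gives
$$H_4(M)\cong\frac{[X,X]\cap K_1\cap K_2\cap K_3}{[X,K_1\cap K_2\cap K_3]\,[K_1,K_2\cap K_3]\,[K_2,K_1\cap K_3]\,[K_3,K_1\cap K_2]}.$$
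In the example of [DIP] we have $\pi_1M=1$ and $\pi_2M=K_3/[X,X]\cong\mathbb Z$, so $M\simeq\mathbb{CP}^\infty$.

More generally, let $M$ be simply connected with $H_n(M)=H_{n+1}(M)=0$, where $n\geq3$. By the relative Hurewicz theorem, $\pi_nM$ is the $(n+1)$-st homology of the $(n-1)$-st Postnikov section of $M$. It is therefore the Hopf quotient of any weak $n$-presentation of the loop group of that section. This accounts for the resemblance between (H) and the known formulae for $\pi_n(S^2)$ [W, EM].

### 7.2. Families which are exact up to torsion

For groups, the theorem also computes the homology of the ordinary quotient from certain non-exact families.

**Corollary 7.1.** Let $\Lambda$ be a subring of $\mathbb Q$. Suppose that a family of groups satisfies (BE) with coefficients in $\Lambda$, and that $D_{T,S}\otimes\Lambda=0$ for all disjoint $T\neq\varnothing$ and $S$. Then
$$H_{n+1}(X/K^{\langle n\rangle};\Lambda)\cong\frac{[X,X]\cap K_{\langle n\rangle}}{\prod_{V\subseteq\langle n\rangle}[K_V,K_{\langle n\rangle\setminus V}]}\otimes\Lambda.$$

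*Proof.* The abelian groups killed by $-\otimes\Lambda$ form a Serre class. By Corollary 5.3, it contains all $\pi_q(X/\!/U)$ with $q\geq1$. So each map $B(X/\!/U)\to B(X/K^U)$ has a simply connected, $\Lambda$-acyclic homotopy fibre, and is a $\Lambda$-homology isomorphism. Now apply Theorem 5.1. ∎

### 7.3. Modules, and the sharpness of the hypotheses

**Proposition 7.2.** None of the $2^{n+1}-3$ conditions in (BE) can be omitted from Corollary 5.2. Hence no error term can be omitted from the case $S=\varnothing$ of Theorem 5.1.

*Proof.* Let $\mathcal A$ be the category of modules over $R=k[x,y]/(xy)$, with $k$ a field. Let $\mathcal B$ consist of the modules killed by $x$, so that $H_{q+1}(M,I)=\mathrm{Tor}_q^R(R/x,M)$. Put $M_q=R/x$ for odd $q$ and $M_q=R/y$ for even $q$. The periodic resolution of $R/x$ shows that, for $r\geq1$, the module $H_{r+1}(M_q,I)$ is $k$ if $r\equiv q\bmod2$ and is $0$ otherwise.

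First fix $\varnothing\neq U\subsetneq\langle n\rangle$, and put $u=|U|$. Take a $u$-presentation of $M_u$ indexed by $U$, and put $K_i=X$ for $i\notin U$. This family is exact by Proposition 3.4. The only condition of (BE) that fails is the vanishing of $H_{u+1}(X/K^U,I)$. Here $A=0$, whereas the Hopf quotient is $H_{u+1}(M_u,I)=k$ by Lemma 2.2(2).

Next fix any $U\subsetneq\langle n\rangle$, and put $u=|U|$ and $T=\langle n\rangle\setminus U$. Construct an $n$-extension $f$ by descending induction, starting with $f(\langle n\rangle)=M_n$. Let $f(U)$ be the limit $\lim_{V\supsetneq U}f(V)$ itself. Let every other vertex be a projective module mapping onto the corresponding limit.

Then $f(T|U)=0$. So the total complex of the face above $U$ is an exact sequence from $f(U)$ to $M_n$, with $n-u-1$ projective terms in between. Dimension shifting gives $H_{u+2}(f(U),I)=k$, and $H_{u+1}(f(U),I)=0$ when $u\geq1$. Thus exactly one condition of (BE) fails.

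It remains to show that the Hopf quotient is zero, since $H_{n+1}(M_n,I)=k$. If $U=\varnothing$, then $K_{\langle n\rangle}=0$. Otherwise, observe that in an extension of projective modules every iterated kernel is projective and is a direct summand of the vertex containing it. Apply this to the faces $(f(V\cup V'))_{V'\subseteq T}$ with $V\subsetneq U$, and then to the extension $(f(T|V))_{V\subseteq U}$. It follows that $K_T$ is a summand of $X$, and that $K_{\langle n\rangle}$ is a summand of $K_T$. Hence
$$JX\cap K_{\langle n\rangle}=JK_{\langle n\rangle}\leq L_{\langle n\rangle},$$
as required. ∎
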